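\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Three-body losses near a $p$-wave resonance from the cascade regime to threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three-body loss coefficient of a thermal gas of identical fermions near a $p$-wave resonance, in three and two dimensions. The result is the leading term of a low-energy expansion and holds for any ratio of the quasibound dimer energy to the temperature $T$. Close to resonance it reduces to the cascade law. At larger detuning it gives terms proportional to $T^3V_p^4$ and $T^2V_p^2$, where $V_p$ is the scattering volume, and the cascade rate constant fixes the coefficient of the first. In two dimensions the threshold law is $T^2A_p^2B_p^{16/3}$ rather than $T^2|A_p|^3$, where $A_p$ is the scattering area and $B_p$ is the logarithmic effective range. The cascade and $T^3$ terms carry a super Efimov modulation, which we obtain in closed form. In a trap its complex phase is fixed by the three-dimensional atom-dimer scattering length. The cubic law does hold on the other side of the resonance, with the universal coefficient 1536.
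\end{abstract}

\maketitle

\section{Introduction}

A $p$-wave Feshbach resonance makes identical fermions interact strongly~\cite{regal,zhang} and offers a route to anisotropic and topological superfluids~\cite{gurarie}. The main obstacle is three-body recombination~\cite{levinsen}. Its rate coefficient, $K_3$ in three dimensions (3D) and $Q_3$ in two (2D), vanishes as $T^2$ at low temperature~\cite{esry,dincao}. The prefactor is the imaginary part of a scattering hypervolume~\cite{wangtan}, whose dependence on the detuning must be found from the three-body problem.

On the side of the resonance where the dimer is quasibound, measurements are usually described by two separate laws. Far from resonance one uses $K_3\propto T^2|V_p|^{8/3}$, which rests on dimensional analysis and numerical results~\cite{suno,yoshida}. Closer in, Waseem \textit{et al}.~\cite{waseem} adapted the rate equations of Ref.~\cite{li} to a cascade of dimer formation and atom-dimer relaxation. They fitted one relaxation constant in 3D and another in 2D. They also proposed $Q_3=\eta(\hbar/m)q_{\rm T}^4|A_p|^3$, with $q_{\rm T}^2=mk_{\rm B}T/\hbar^2$, and suggested that $\eta$ might display the super Efimov effect~\cite{nishida}. Cascade models remain in use in the most recent experiments~\cite{yu26,liu26}.

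Microscopic theory covers parts of this picture. For $V_p>0$, recombination into the shallow dimer scales as $V_p^{5/2}$~\cite{jona,zhu}. Jona-Lasinio \textit{et al}.~\cite{jona} also estimated the loss into deep dimers from the probability of finding three atoms close together. For $V_p<0$, Schmidt \textit{et al}.~\cite{schmidt} solved the even-parity channel numerically and applied it below the dimer energy. They left open the other channels and the test of the cascade model. In 2D, Zhang and Yu~\cite{zhangyu} related weak losses to a three-body contact, but did not evaluate it for a gas.

Here we obtain one formula, Eq.~(\ref{master}), that covers the cascade regime, the threshold regime and the crossover in both dimensions. In 3D it reveals an intermediate $T^3V_p^4$ regime that needs no new parameter. In 2D it determines how $\eta$ depends on $A_p$ and where the super Efimov effect enters. It also expresses the loss in a quasi-2D trap entirely through 3D parameters. The method is a systematic low-energy expansion of the kind usual in effective field theory.

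Section II contains the derivation. Section III compares it with published measurements, and Sec.~IV summarizes the results and their limits.

\section{Theoretical Model}

\emph{Common formulation:}
We set $\hbar=m=k_{\rm B}=1$ and write $\int_{\bm p}=\int d^dp/(2\pi)^d$ in $d$ dimensions. The phase shifts in 3D and 2D obey
\begin{equation}
k^3\cot\delta_p=-\frac1{V_p}-k_{\rm e}k^2,\qquad
q^2\cot\delta_p=-\frac1{A_p}-B_p(q)\,q^2,
\label{ere}
\end{equation}
with $k_{\rm e}>0$ and $B_p(q)={\rm const}-(2/\pi)\ln q$. Unless stated otherwise, $V_p$ and $A_p$ are negative. The quasibound dimer then has energy $E_{\rm r}=k_{\rm r}^2$, equal to $1/(|V_p|k_{\rm e})$ in 3D and $1/[|A_p|B_p(k_{\rm r})]$ in 2D. We define
\begin{equation}
x=E_{\rm r}/T,\qquad p_0=\max(k_{\rm r},\sqrt T).
\end{equation}

We assume isotropic short-range interactions and $p_0b\ll1$. Here $b$ is the largest microscopic length, including $1/k_{\rm e}$, the atom-dimer scattering length, and any length introduced by an accidental trimer near threshold. As in Ref.~\cite{waseem}, the gas is nondegenerate and so dilute that a dimer usually dissociates before it relaxes. Each event removes three atoms, and $\dot n=-K_3n^3$.

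At these energies the resonance is represented by a dimer with a vector index $a$, coupled to two atoms of relative momentum $\bm\kappa$ with amplitude $g\kappa_a$~\cite{gurarie}. Its self-energy is $(g^2/d)\int_{\bm\kappa}\kappa^2/(z-\kappa^2+i0)$. The imaginary part is $-g^2z^{3/2}/12\pi$ in 3D and $-g^2z/8$ in 2D. Matching to Eq.~(\ref{ere}) gives the dimer propagator $D(z)$:
\begin{subequations}
\label{prop}
\begin{align}
g^2D(z)&=\frac{12\pi}{V_p^{-1}+k_{\rm e}z+iz^{3/2}}, & g^2&=\frac{12\pi}{k_{\rm e}} &&(d=3),\\
g^2D(z)&=\frac{8}{A_p^{-1}+B_p(\sqrt z)\,z+iz}, & g^2&=\frac{8}{B_p} &&(d=2).
\end{align}
\end{subequations}
In 2D the coupling $g^2$ depends on the momentum scale through $B_p$.

Consider three atoms with momenta $\bm k_i$ that sum to zero, and let $\bm\kappa_1=(\bm k_2-\bm k_3)/2$ and cyclically. Their energy is $E=\kappa_i^2+3k_i^2/4$ for each $i$. Direct substitution shows that $\sum_i\bm\kappa_i=0$, that $\bm L=\bm k_i\times\bm\kappa_i$ is independent of $i$, and that the tensor $\sum_ik_{ia}\kappa_{ib}$ is antisymmetric.

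Let $\bm\chi(\bm p)$ be the atom-dimer wave function. The coupling converts it into the antisymmetric three-atom amplitude $(g/\sqrt3)\sum_i\bm\kappa_i\cdot\bm\chi(\bm k_i)$. We take as incoming state the antisymmetric projection of a plane wave. Eliminating the three-atom component gives the known integral equation~\cite{jona,levinsen,schmidt}
\begin{equation}
\frac{\chi_a(\bm p)}{D(E-\frac34p^2)}=\frac g{\sqrt3}\sum_i\kappa_{ia}(2\pi)^d\delta(\bm p-\bm k_i)
+\int_{\bm q}\left[g^2X_{ab}+v\,\delta_{ab}+v_+C_{ab}\right]\chi_b(\bm q),
\label{stm}
\end{equation}
where
\begin{equation}
X_{ab}(\bm p,\bm q)=\frac{2(\bm q+\bm p/2)_a(\bm p+\bm q/2)_b}{p^2+q^2+\bm p\cdot\bm q-E-i0},\qquad
C_{ab}(\bm p,\bm q)=\bm p\cdot\bm q\,\delta_{ab}-q_ap_b .
\end{equation}
The kernel $X$ describes the exchange of an atom and satisfies $X_{ab}(\bm q,\bm p)=X_{ba}(\bm p,\bm q)$. For $q,\sqrt E\ll p$ its expansion to first order is
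\begin{equation}
X_{ab}(\bm p,\bm q)=\hat p_a\hat p_b-\frac{C_{ab}(\bm p,\bm q)}{p^2}+S_{abc}\,q_c+\dots,
\label{expand}
\end{equation}
where $p^2S_{abc}=\delta_{ac}p_b+\delta_{ab}p_c+\frac12p_a\delta_{bc}-p_a\hat p_b\hat p_c$ is symmetric in $b$ and $c$.

The couplings $v$ and $v_+$ represent distances below $b$. The first acts in the atom-dimer $s$ wave, which has total angular momentum and parity $1^-$ in 3D and angular momentum $\pm1$ in 2D. The second acts in the channel of $\bm L$, which is $1^+$ in 3D and has zero angular momentum in 2D. We show below that no other coupling is needed.

Deep dimers make both couplings complex~\cite{braaten}. With $K_{AD}=-2\,{\rm Im}\,v$ and $K_+=-2\,{\rm Im}\,v_+$, the absorbed flux is
\begin{equation}
w=K_{AD}|\bm\chi_0|^2+K_+|\bm\chi_+|^2,\qquad
\bm\chi_0=\int_{\bm p}\bm\chi,\quad \bm\chi_+=\int_{\bm p}\bm p\times\bm\chi .
\label{flux}
\end{equation}
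Thus $K_{AD}$ is the atom-dimer relaxation constant of the cascade model. A volume $\Omega$ holds $(n\Omega)^3/6$ triplets, and a normalized state is $\sqrt6\,\Omega^{-3/2}$ times the projected plane wave. The event rate per unit volume is therefore $n^3\langle w\rangle$, where the brackets denote the Maxwell average. Hence $K_3=3\langle w\rangle$.

\emph{Thermal average:}
For $E>E_{\rm r}$ the dimer can be on shell, and $\bm\chi$ cannot be expanded in powers of $g$. The thermal average can be expanded. To leading order we compute $\bm\chi$ with $v=v_+=0$, so that the Hamiltonian $H$ is Hermitian. Completeness of the scattering states gives
\begin{equation}
\langle|\bm\chi_0|^2\rangle=3^{d/2}\left(\frac{2\pi}T\right)^{d}\sum_a\langle0,a|e^{-H/T}|0,a\rangle .
\label{heat}
\end{equation}
Here $|0,a\rangle$ has the atom and the dimer at the same point, and the prefactor normalizes the Maxwell distribution. A trimer bound by much less than $T$ would add negligible weight to the right side.

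At zeroth order in $g$ the sum is $d\,e^{-x}\int_{\bm p}e^{-3p^2/4T}$, so that
\begin{equation}
\langle|\bm\chi_0|^2\rangle^{(0)}=d\,(4\pi/T)^{d/2}e^{-x}.
\label{zeroth}
\end{equation}
At second order in the Dyson series, the system is an atom and a dimer for imaginary times $s/T$ and $t/T$ at the two ends, and three atoms in between. Using $3k_i^2/4=E-\kappa_i^2$, we find
\begin{equation}
\langle|\bm\chi_0|^2\rangle^{(2)}=\frac{g^2}{3T^2}\int_\triangle ds\,dt\,e^{-x(s+t)}
\sum_{i,j}\left\langle\bm\kappa_i\cdot\bm\kappa_j\,e^{(s\kappa_i^2+t\kappa_j^2)/T}\right\rangle,
\label{second}
\end{equation}
where $\triangle$ is the triangle $s,t>0$, $s+t<1$. The same expression holds for $\bm\chi_+$ with $L^2$ in place of $\bm\kappa_i\cdot\bm\kappa_j$. The zeroth-order term of $\bm\chi_+$ only adds $\frac23(d-1)TK_+$ to $K_{AD}$. This is of relative order $Tb^2$, and we drop it.

The averages are Gaussian because $E=\frac43(\kappa_1^2+\kappa_2^2+\bm\kappa_1\cdot\bm\kappa_2)$. For $(i,j)=(1,2)$, the exponential in Eq.~(\ref{second}) multiplies the normalization by $\Delta^{-d/2}$. It also changes the covariance of each Cartesian component of $(\bm\kappa_1,\bm\kappa_2)$ to
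\begin{equation}
\Sigma=\frac{3T}{8\Delta}\begin{pmatrix}\frac43-t&-\frac23\\-\frac23&\frac43-s\end{pmatrix},
\qquad \Delta=1-s-t+\tfrac34st .
\end{equation}
In this distribution the mean of $\bm\kappa_1\cdot\bm\kappa_2$ is $d\,\Sigma_{12}$. The mean of $L^2=\frac{16}9|\bm\kappa_1\times\bm\kappa_2|^2$ is $\frac{16}9d(d-1)\det\Sigma$. The terms with $i=j$ follow from $(s,t)\to(s+t,0)$, with $\Sigma_{11}$ in place of $\Sigma_{12}$. With $\Delta_0=1-s-t$ and $\nu=1+d/2$, the sums over $i,j$ for $\bm\chi_0$ and $\bm\chi_+$ are, respectively,
\begin{equation}
\tfrac32dT\left(\Delta_0^{-\nu}-\Delta^{-\nu}\right),\qquad
d(d-1)T^2\left(\Delta_0^{-\nu}+2\Delta^{-\nu}\right).
\end{equation}

Only two functions are therefore needed:
\begin{equation}
I_d(x)={\rm f.p.}\!\int_\triangle ds\,dt\,\frac{e^{-x(s+t)}}{\Delta_0^{\nu}},\qquad
J_d(x)={\rm f.p.}\!\int_\triangle ds\,dt\,\frac{e^{-x(s+t)}}{\Delta^{\nu}} .
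\label{IJ}
\end{equation}
The finite part (f.p.) is taken by restricting $\Delta_0>\delta$ and discarding the terms that diverge as $\delta\to0$. These are multiples of $\delta^{-d/2}e^{-x}$, $\delta^{1-d/2}e^{-x}$ and $\delta^{1-d/2}xe^{-x}$, with $\ln\delta$ replacing $\delta^0$. For a momentum cutoff $\Lambda$ we have $\delta\sim T/\Lambda^2$, so they are temperature-independent shifts of $E_{\rm r}$ and $K_{AD}$ in the zeroth-order term. Collecting the results gives our main formula,
\begin{equation}
\boxed{K_3=3dK_{AD}\left(\frac{4\pi}T\right)^{d/2}e^{-x}
+\frac{3dg^2K_{AD}}{2T}\,(I_d-J_d)+d(d-1)g^2K_+(I_d+2J_d).}
\label{master}
\end{equation}
At large $x$ small $s$ and $t$ dominate. There $\Delta_0^{-\nu}-\Delta^{-\nu}\simeq\frac34\nu st\,\Delta_0^{-\nu-1}$, and hence
\begin{equation}
I_d-J_d=\frac{3\nu}{4x^4}\left[1+\frac{4(\nu+1)}x+\dots\right],\qquad
I_d+2J_d=\frac3{x^2}\left[1+\frac{2\nu}x+\dots\right].
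\label{largex}
\end{equation}

\emph{Accuracy:}
We have dropped three kinds of terms. Each further order in $g^2$ costs $g^2p_0^{d-2}$ after renormalization. Iterating the separable contact terms multiplies $\bm\chi_0$ by $1+O(vp_0^{d-2})$ and $\bm\chi_+$ by $1+O(v_+p_0^d)$. Other local couplings have more derivatives than $v$ and cost at least $(p_0b)^2$. The small parameter is thus $\epsilon\sim p_0b$ in 3D and $\epsilon\sim\max(g^2,|v|)$ in 2D. Every order of the Dyson series is a finite-part integral over a bounded domain, so the long dimer lifetime causes no enhancement. This controls the error at fixed $x$.

At large $x$ the retained terms are themselves small, and we must check that the corrections are equally suppressed. Corrections from $E\gtrsim E_{\rm r}$ carry $e^{-x}$ times powers of $x$. They matter only for $x\lesssim\ln(1/\epsilon)$, where these powers are logarithms of $\epsilon$.

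For $E\ll E_{\rm r}$ we separate each diagram into momentum regions~\cite{beneke}. Each soft rescattering of the incoming atoms costs at most $g^2T^{d/2}/E_{\rm r}$. The hard part, which has loop momenta of order $k_{\rm r}$ and ends at the loss vertex, is a Taylor series in the momenta $k$ of the three atoms entering it. It is also antisymmetric in these atoms. There is no antisymmetric polynomial of degree zero or one, and the only one of degree two is $\bm L$.

Since $\bm\chi_0$ is odd under inversion, its hard part starts at degree three at every order. By dimensions it is $gk^3/E_{\rm r}^2$ times a series in $\epsilon$. Likewise $\bm\chi_+$ is $gk^2/E_{\rm r}$ times such a series. These are the powers already present in Eq.~(\ref{largex}).

The omitted couplings stay small as well. The symmetric part of $\int_{\bm p}p_a\chi_b$ starts at degree four, so its loss amplitude is smaller than that of $\bm\chi_0$ by $kb$. Two more derivatives in either retained channel cost $E_{\rm r}b^2$. So does a direct three-atom coupling, which lacks the factor $1/E_{\rm r}$. Equation~(\ref{master}) therefore has relative error $O(\epsilon)$, up to logarithms, uniformly in $x$.

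\emph{Three-dimensional theory:}
With $g^2=12\pi/k_{\rm e}$, Eq.~(\ref{master}) becomes
\begin{equation}
K_3=9K_{AD}\left(\frac{4\pi}T\right)^{3/2}e^{-x}
+\frac{54\pi K_{AD}}{k_{\rm e}T}(I_3-J_3)+\frac{72\pi K_+}{k_{\rm e}}(I_3+2J_3).
\label{K3}
\end{equation}
The first term is the cascade law, obtained here from the three-body problem without a steady-state assumption. For $x\gg1$,
\begin{equation}
K_3\simeq9K_{AD}\left(\frac{4\pi}T\right)^{3/2}e^{-x}
+\frac{405\pi}4K_{AD}k_{\rm e}^3V_p^4T^3+216\pi K_+k_{\rm e}V_p^2T^2 .
\label{K3large}
\end{equation}
The second term is the cascade through a virtual dimer, so it contains the same constant $K_{AD}$. It is the largest of the three when
\begin{equation}
x^4e^{-x}<\frac{45}{32\sqrt\pi}\frac{\sqrt T}{k_{\rm e}}
\qquad\text{and}\qquad x^2<\frac{15K_{AD}}{32K_+T}.
\label{window}
\end{equation}
This window widens without limit as $T\to0$. The condition $T\ll E_{\rm r}$ is therefore not sufficient for keeping only the $1^+$ channel.

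The exponent 2 in the last term of Eq.~(\ref{K3large}) says that the short-distance amplitude is linear in $V_p$. This is implicit in the approach of Ref.~\cite{jona}, and we do not claim the exponent itself as new. Its first correction is universal and can be calculated.

For $E\to0$ the source term of Eq.~(\ref{stm}) gives $\bm\chi_+^{(0)}=-\sqrt3\,g\bm L/E_{\rm r}$. We iterate once using Eq.~(\ref{expand}). Only the term with $C$ survives the sum over $i$, so
\begin{equation}
\bm\chi^{(1)}(\bm p)=g^2D(-\tfrac34p^2)\,\frac{\bm p\times\bm\chi_+^{(0)}}{p^2}.
\label{iterate}
\end{equation}
The angular integral then gives
\begin{equation}
\bm\chi_+^{(1)}=\frac{2g^2}3\,\bm\chi_+^{(0)}\;{\rm f.p.}\!\int_{\bm p}\frac1{E_{\rm r}+\frac34p^2}
=-\frac{16}{3\sqrt3}\frac{k_{\rm r}}{k_{\rm e}}\,\bm\chi_+^{(0)},
\end{equation}
where the linear divergence has been absorbed in $K_+$. The coupling $v$ does not act in this channel, and no other correction is of first order in $k_{\rm r}$. Therefore
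\begin{equation}
\lim_{T\to0}\frac{K_3}{T^2}=216\pi K_+k_{\rm e}V_p^2
\left[1-\frac{32}{3\sqrt3}\frac1{\sqrt{|V_p|k_{\rm e}^3}}+\dots\right].
\label{nlo}
\end{equation}
The local exponent of $|V_p|$ is $2+16k_{\rm r}/(3\sqrt3\,k_{\rm e})$ and approaches 2 from above. An exponent $8/3$ can hold only approximately, over a limited range.

\emph{Two-dimensional theory:}
We now write $Q_3$, $Q_{AD}$ and $Q_+$ for the rate constants. In 2D the couplings run logarithmically, and Eq.~(\ref{master}) requires their values at the scale $p_0$. Define $h=v/g^2$ and $h_+=v_+/g^2$. Written for $g\bm\chi$, Eq.~(\ref{stm}) contains only the propagator $g^2D$ and the kernel $U=X+h+h_+C$.

We impose a cutoff $\Lambda\gg p_0$ on the atom-dimer momentum and lower it by a factor $e^{-dl}$. The solution is unchanged if $U$ is increased by $\int_{\rm shell}U\,g^2D\,U$. From Eq.~(\ref{prop}) and $dB_p=2\,dl/\pi$,
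\begin{equation}
\int_{\rm shell}g^2D=-\frac{\Lambda^2dl}{2\pi}\,\frac{32}{3B_p\Lambda^2}=-\frac83\,d\ln B_p .
\end{equation}
For one momentum $\bm p$ in the shell and one small momentum, Eq.~(\ref{expand}) gives $U=\hat{\bm p}\hat{\bm p}+h+(h_+-\Lambda^{-2})C+\dots$. The term with $S$ belongs to other symmetry channels. The angular average of $\hat{\bm p}\hat{\bm p}$ is $1/2$, and in 2D $C(\bm q,\bm p)C(\bm p,\bm q')=p^2C(\bm q,\bm q')$. We obtain
\begin{subequations}
\begin{align}
\frac{dh}{d\ln B_p}&=-\frac83\left(h^2+h+\frac12\right),\label{flowa}\\
\frac{dh_+}{d\ln B_p}&=-\frac83\Lambda^2\left(h_+-\Lambda^{-2}\right)^2.\label{flowb}
\end{align}
\end{subequations}
The flow also generates terms with more powers of momentum. Their shell integrals converge as powers near $\Lambda$, so they correct these equations at relative order $1/B_p$. Since $\int dB_p/B_p^2$ converges, such corrections only shift the integration constants and leave errors of order $1/B_p$.

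Equation~(\ref{flowa}) is the super Efimov flow of Nishida, Moroz and Son~\cite{nishida}. Its solution is
\begin{equation}
1+2h=\cot\Phi,\qquad \Phi=\tfrac43\ln(B_p/B_*)+i\eta_*,
\label{Phi}
\end{equation}
where the inelasticity $\eta_*>0$ is introduced as in Ref.~\cite{zhangyu}. Taking the imaginary part gives
\begin{equation}
Q_{AD}=\frac{4\mathcal S}{B_p},\qquad
\mathcal S=\frac{\sinh2\eta_*}{\sin^2\!\left[\frac43\ln(B_p/B_*)\right]+\sinh^2\eta_*}.
\label{S}
\end{equation}
The condition $\epsilon\ll1$ holds when $B_p\gg1$ and $B_p\sinh\eta_*\gg1$. Both are met at sufficiently small $p_0$.

To solve Eq.~(\ref{flowb}), let $y=\Lambda^2h_+$. Then $dy/dl=-2y-16(1-y)^2/(3\pi B_p)$, so $y$ quickly becomes $O(1/B_p)$. The imaginary part of Eq.~(\ref{flowb}) reads
\begin{equation}
\frac{d\ln|{\rm Im}\,h_+|}{d\ln B_p}=\frac{16}3(1-{\rm Re}\,y).
\end{equation}
Hence ${\rm Im}\,h_+\propto B_p^{16/3}$. We write $Q_+=\sigma B_p^{13/3}/48$, where $\sigma$ is a microscopic area. Equation~(\ref{master}) now gives, with $B_p=B_p(p_0)$,
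\begin{equation}
\boxed{Q_3=\frac{96\pi\mathcal S}{B_pT}\left[e^{-x}+\frac{I_2-J_2}{\pi B_p}\right]
+\frac\sigma3B_p^{10/3}(I_2+2J_2).}
\label{Q3}
\end{equation}
For $x\gg1$ this becomes
\begin{equation}
Q_3\simeq\frac{96\pi\mathcal S}{B_pT}e^{-x}+144\,\mathcal S\,B_p^2A_p^4T^3+\sigma B_p^{16/3}A_p^2T^2 .
\label{Q3large}
\end{equation}

This answers the question raised in Ref.~\cite{waseem}. At threshold $\eta=\sigma B_p^{16/3}/|A_p|$, with $B_p\sim\pi^{-1}\ln|A_p|$. It is neither constant nor oscillating, and it tends to zero at resonance. The super Efimov effect appears in the other two terms. At large $x$ the factor $\mathcal S$ is asymptotically periodic in $\ln\ln|A_p|$ with period $3\pi/4$. On resonance, $Q_3=96\pi\mathcal S/(B_pT)$ shows the same period in $\ln\ln(1/T)$.

The cubic law does hold for $A_p>0$, where the dimer is bound by $E_{\rm b}=-E_{\rm r}$. The pole of Eq.~(\ref{iterate}) then describes an outgoing atom and shallow dimer. For $T\ll E_{\rm b}$ their flux is
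\begin{equation}
w_{\rm sh}=2\pi\int_{\bm p}\delta(E_{\rm b}-\tfrac34p^2)\,\frac{g^4|\bm p\times\bm\chi_+^{(0)}|^2}{p^4}
=\frac{9\rho_d}{2d}\left(\frac{g^2}{E_{\rm b}}\right)^3L^2,
\label{shallow}
\end{equation}
with $\rho_2=2/3$ and $\rho_3=4\sqrt{E_{\rm b}}/(3\sqrt3\,\pi)$. In 2D the contribution of $h_+$ is smaller by $y=O(1/B_p)$. Using $g^2/E_{\rm b}=8A_p$ and $\langle L^2\rangle=2T^2/3$, and again counting three lost atoms per event, we find
\begin{equation}
Q_3=1536\,\frac\hbar m\,q_{\rm T}^4A_p^3\qquad(A_p\to+\infty).
\label{cubic}
\end{equation}
Recombination into deep dimers is negligible in this limit.

Equation~(\ref{shallow}) also checks our normalization and exchange kernel. For $d=3$ it gives $w_{\rm sh}=1536\sqrt3\,\pi^2V_p^{5/2}k_{\rm e}^{-1/2}\,|\bm\kappa_1\times\frac{\sqrt3}2\bm k_1|^2$. This is the result of Ref.~\cite{jona}, in the form recovered in Ref.~\cite{zhu}, including the numerical factor.

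\emph{Quasi-2D theory:}
In a harmonic trap with $l_z=\omega_z^{-1/2}\gg b$, the constants $B_*$, $\eta_*$ and $\sigma$ follow from 3D quantities. At momenta near $1/l_z$ the 3D interactions are weak, of order $b/l_z$. To leading order the 2D couplings at this scale are therefore matrix elements in the axial ground state.

Exchange through excited axial states does not contribute to $v$, because each of its vertices carries an in-plane momentum. It adds a real term of order one to $y$, which decays and changes ${\rm Im}\,h_+$ only at relative order $1/B_p$. The dimer polarized along $z$ decouples from ground-state atoms by axial parity.

The axial probability density at zero separation is $1/(\sqrt{2\pi}\,l_z)$ for two atoms and $\sqrt{2/3\pi}/l_z$ for an atom and a dimer. In 3D, $v=3\pi a_{AD}$, where $a_{AD}$ is the complex atom-dimer scattering length at resonance. The 2D couplings at the scale $1/l_z$ are then
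\begin{equation}
g^2=\frac{12\pi}{\sqrt{2\pi}\,k_{\rm e}l_z}\equiv\frac8{B_z},\qquad
v=\sqrt{\frac2{3\pi}}\,\frac{3\pi a_{AD}}{l_z}.
\end{equation}
The value $B_z=4k_{\rm e}l_z/(3\sqrt{2\pi})$ agrees with the leading term of the two-body result of Ref.~\cite{kurlov}. The ratio of the couplings is $h=k_{\rm e}a_{AD}/(2\sqrt3)$, so Eq.~(\ref{Phi}) gives
\begin{equation}
\cot\left[\tfrac43\ln(B_z/B_*)+i\eta_*\right]=1+\frac{k_{\rm e}a_{AD}}{\sqrt3}.
\label{match}
\end{equation}
Thus $\eta_*$ and $B_*/B_z$ do not depend on the confinement. With $\varphi=\frac43\ln(B_p/B_z)$, the addition formula for the cotangent and the flow of $h_+$ give
\begin{subequations}
\label{proj}
\begin{align}
Q_{AD}&=\sqrt{\frac2{3\pi}}\,\frac{K_{AD}}{l_z}\,
\frac{B_z/B_p}{\left|\cos\varphi+(1+k_{\rm e}a_{AD}/\sqrt3)\sin\varphi\right|^2},\\
Q_+&=\sqrt{\frac2{3\pi}}\,\frac{K_+}{l_z}\left(\frac{B_p}{B_z}\right)^{13/3}.
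\end{align}
\end{subequations}
For $B_p\simeq B_z$ only the familiar ground-state overlap remains. In that case the threshold terms of Eqs.~(\ref{K3large}) and (\ref{Q3large}) obey $Q_3=K_3/(3\sqrt3\,\pi l_z^2)$ at equal $E_{\rm r}$ and $T$, so they scale with the same power of the detuning.

\section{Comparison with Experiments}

All data in this section are published values for $^6$Li, taken from Ref.~\cite{waseem} unless noted. We have made no new fit. We use $|V_p|=2.8\times10^6a_0^3\,{\rm G}/(B-B_0)$ and $k_{\rm e}=0.055/a_0$, where $B-B_0$ is the magnetic detuning and $a_0$ is the Bohr radius. Published estimates of $k_{\rm e}$ range up to $0.09/a_0$~\cite{schmidt}.

\emph{Three-dimensional case:}
The cascade term of Eq.~(\ref{K3}) has the same prefactor as in Ref.~\cite{waseem}, but a different exponent. That work uses $\exp(-k_{\rm r}^2/k_{\rm T}^2)$ with $k_{\rm T}^2=3T/2$, which is $e^{-2x/3}$. Equation~(\ref{zeroth}), like detailed balance, requires $e^{-x}$.

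The fitted constant is nevertheless usable. With the parameters above, $\frac23E_{\rm r}/(B-B_0)\approx125~\mu$K/G. This is close to the measured slope of the dimer energy, $113(7)~\mu$K/G~\cite{fuchs}, so the fitted curve had nearly the correct Boltzmann factor. The value $K_{AD}=(1.3\pm0.5)\times10^{-15}$~m$^3$/s corresponds to ${\rm Im}\,a_{AD}\approx-120a_0$. At $2.7~\mu$K this gives $\sqrt T\,|{\rm Im}\,a_{AD}|\approx0.04$, consistent with our expansion.

The far-detuned data were fitted to $K_3=Ck_{\rm T}^4|V_p|^{8/3}$ with $C=2\times10^6$. Attributing them to Eq.~(\ref{nlo}) at $|V_p|=6\times10^6a_0^3$ would require $K_+\approx4\times10^9a_0^3$, or $K_+k_{\rm r}^3\approx20$. This violates our assumption $p_0b\ll1$, and we do not explain the size of $C$. It points to an additional low-energy scale, such as the shallow $1^+$ trimer inferred in Ref.~\cite{schmidt}, or to another loss process.

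\emph{Quasi-2D case:}
The confinement frequencies of 168 and 350~kHz give $l_z=100$ and 69~nm, and $B_z\approx55$ and 38. In the experiment $p_0l_z$ is of order one, so $B_p\simeq B_z$ and Eq.~(\ref{proj}) reduces to the overlap factor. From the 3D value of $K_{AD}$ it predicts
\begin{equation}
Q_{AD}=(6.0\pm2.3)\times10^{-9}\ {\rm m^2/s}\quad\text{and}\quad(8.6\pm3.3)\times10^{-9}\ {\rm m^2/s}.
\end{equation}
Both agree within errors with the independently fitted value $(8.3\pm1)\times10^{-9}$~m$^2$/s.

Equation~(\ref{match}) also bounds the inelasticity. If $\zeta$ denotes its right side, then $e^{2\eta_*}=|\zeta-i|/|\zeta+i|$. The central value ${\rm Im}\,\zeta\approx-3.9$ gives $\eta_*\lesssim0.26$ for any ${\rm Re}\,a_{AD}$, so losses do not wash out the modulation. However, one period multiplies $B_p$ by $e^{3\pi/4}\approx10.6$. For these values of $B_z$, that requires $p_0$ to fall by a factor larger than $e^{500}$. This accounts for the absence of super Efimov oscillations in the data.

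\section{Conclusion}

We have derived a single expression for the three-body loss coefficient near a $p$-wave resonance, valid at low energy for any $E_{\rm r}/T$. The cascade law and a new $T^3$ law are the real and virtual parts of one process and share one rate constant. The $T^2$ law comes from a different channel. It scales as $V_p^2$ in 3D, with a universal first correction, and as $A_p^2B_p^{16/3}$ in 2D. The $A_p^3$ law belongs to the side of the resonance with a bound dimer, where its coefficient is universal. The super Efimov effect modulates the cascade and $T^3$ terms, and in a trap its phase follows from $k_{\rm e}a_{AD}$.

The short-range constants $a_{AD}$ and $K_+$ remain inputs. The theory accounts for the measured ratio of the 2D and 3D relaxation constants of $^6$Li, but not for the large far-detuned loss in that system. The most direct test would be to observe the $T^3V_p^4$ law in the window of Eq.~(\ref{window}), because its coefficient is fixed by the loss at resonance.

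\end{document}
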